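\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\M}{\mathbb M}
\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Id}{\operatorname{Id}}

\title[Second order Riesz transforms]{The second order Riesz transform as a curvature bound for subelliptic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\M$ be a complete manifold with a symmetric subelliptic diffusion operator $L$ which is the trace of a horizontal Hessian $\nabla^2$ of rank $d$. We show that if the second order Riesz transform satisfies
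\[
\|\nabla^2 L^{-1}\|^2_{2\to 2}<\frac{d+3}{d-1},
\]
then an integrated Li--Yau inequality holds, the heat kernel decays at most polynomially, and every discrete cocompact group of symmetries is virtually nilpotent. With a lower order term we obtain theorems of Cheng and of Bonnet--Myers type. The threshold is optimal, and neither a pointwise curvature bound nor a transverse symmetry is assumed. The results apply to CR manifolds with no bound on the torsion. For Riemannian manifolds with cocompact isometry group we determine exactly when $\nabla^2\Delta^{-1}$ is bounded in $L^p$. Among those with a spectral gap, real hyperbolic space is the only one which attains the threshold.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Among the first applications of singular integrals in $\R^n$ are the inequalities
\[
\|\nabla f\|_p\le C_p\|(-\Delta)^{1/2}f\|_p,\qquad
\|\nabla^2 f\|_p\le C_p\|\Delta f\|_p,\qquad 1<p<\infty,
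\]
see \cite{S}. They express the boundedness of the Riesz transforms of order one and two, and they identify the Sobolev spaces defined by derivatives with those defined by powers of the Laplacian. Strichartz \cite{Str1} raised the problem of extending this theory to non-compact manifolds. Bakry \cite{B} proved the first inequality under non-negative Ricci curvature. Baudoin and Garofalo \cite{BG2} extended his theorem to the subelliptic operators which satisfy their generalized curvature-dimension inequality \cite{BG1}. It is now known that on a complete Riemannian manifold the first inequality needs no further hypothesis when $p\le2$ \cite{CJLL}, and that for $p>2$ a gradient bound for the heat semigroup is enough \cite{CDLY}.

These results deduce bounds for Riesz transforms from the geometry. The purpose of this paper is to go in the opposite direction, by means of the transform of order two. On a Riemannian manifold, Bochner's formula gives
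\begin{equation}\label{boch}
\int|\nabla^2f|^2+\int\Ric(\nabla f,\nabla f)=\int(\Delta f)^2,\qquad f\in C_0^\infty.
\end{equation}
Thus $\nabla^2\Delta^{-1}$ is a contraction in $L^2$ when $\Ric\ge0$. On the real hyperbolic space of dimension $d$ one has $\Ric=-(d-1)$, and the spectrum of $-\Delta$ begins at $(d-1)^2/4$. There the square of the norm equals
\[
K_d=\frac{d+3}{d-1}.
\]
We will show that any norm below this value already has several of the global consequences of non-negative Ricci curvature.

This is of particular use in sub-Riemannian geometry. The pointwise inequality of Bakry and \'Emery fails even on the Heisenberg group, and the remedy in \cite{BG1} requires a second, vertical, carr\'e du champ which commutes with the horizontal one. On the other hand, on the Heisenberg group of rank $d$ the square of the norm of the second order Riesz transform is at most $1+3/d$, which is less than $K_d$.

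To state the results, let $\M$ be a connected manifold with a smooth measure $\mu$ and a symmetric subelliptic diffusion operator $L$. We write $\Gamma$ for its carr\'e du champ, $P_t=e^{tL}$ for its semigroup, $p(x,y,t)$ for its heat kernel, and $\lambda_0$ for the bottom of the spectrum of $-L$. We assume that $\M$ is complete and that $L$ is the trace of a symmetric Hessian $\nabla^2$ of rank $d\ge2$, in the sense of Section \ref{SS:ass}. The role of the curvature bound is played by the following Calder\'on--Zygmund inequality, which we call CZ$(\rho,K,d)$:

\medskip

\emph{There are constants $\rho\in\R$ and $K\ge1$ such that, for all $f\in C_0^\infty(\M)$,}
\begin{equation}\label{CZ}
\int_\M|\nabla^2f|^2d\mu+\rho\int_\M\Gamma(f)\,d\mu\le K\int_\M(Lf)^2d\mu.
\end{equation}

\medskip

For $\rho=0$ this says that $\|\nabla^2L^{-1}\|_{2\to2}^2\le K$. We put $\rho_-=\max(-\rho,0)$.

\begin{theorem}\label{T:main}
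Suppose that \emph{CZ}$(\rho,K,d)$ holds with $\eta=K_d-K>0$. Then the following statements hold with $D=C_0/\eta$, where $C_0$ is an absolute constant.
\begin{itemize}
\item[(i)] For every probability density $\nu\in C_0^\infty(\M)$ and every $t>0$, the time average $u_t=2\int_1^2\sin^2(\pi s)P_{st}\nu\,ds$ satisfies
\[
\left(\int_\M\Gamma(\log u_t)^2\,u_t\,d\mu\right)^{1/2}\le\frac{4\rho_-}{\eta}+\frac Dt.
\]
\item[(ii)] One has $P_t1=1$ and $\lambda_0\le\rho_-/\eta$.
\item[(iii)] If $\rho\ge0$, then for every $x$ there is $c_x>0$ such that $p(x,x,t)\ge c_xt^{-D}$ for $t\ge1$. Every discrete group which acts properly and cocompactly on $\M$, preserving $L$ and $\mu$, has polynomial growth of degree at most $D$, and is therefore virtually nilpotent.
\item[(iv)] If $\rho>0$, then $\M$ is compact and $\diam\M\le D/\sqrt\rho$.
\end{itemize}
\end{theorem}

Part (i) is an integrated form of the Li--Yau inequality \cite{LY}. For $K=1$ and $\rho=-(d-1)$, part (ii) is Cheng's bound $\lambda_0\le(d-1)^2/4$, see \cite{Ch}. The threshold $K_d$ cannot be raised. Indeed, by \eqref{boch} hyperbolic space satisfies CZ$(\rho,K,d)$ for every $K\ge1$, with
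\[
\rho=(K-K_d)\,\frac{(d-1)^2}{4}.
\]
Hence the bound in (ii) is attained for each $K<K_d$, part (iii) fails for $K=K_d$, and part (iv) fails for each $K>K_d$.

The proof has three ingredients:
\begin{itemize}
\item[1)] an identity for the Hessian of the square root of a positive function, in which $K_d$ appears as the leading coefficient;
\item[2)] the observation that a time average of the heat flow is almost harmonic, in a sense which holds without any geometric assumption;
\item[3)] estimates of the entropy and of the first moment of these averages.
\end{itemize}

For periodic Riemannian manifolds we can also describe what happens at the threshold and beyond it.

\begin{theorem}\label{T:cocompact}
Let $\M$ be a complete connected Riemannian manifold of dimension $n\ge2$ whose isometry group acts cocompactly.
\begin{itemize}
\item[(a)] Let $1<p<\infty$. The inequality
\begin{equation}\label{CZp}
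\|\nabla^2f\|_p\le C\|\Delta f\|_p,\qquad f\in C_0^\infty(\M),
\end{equation}
holds for some $C$ if and only if either $\lambda_0>0$, or $\M$ is isometric to $\R^k\times N$ with $k\ge0$ and $N$ compact.
\item[(b)] If $\lambda_0>0$, then $\|\nabla^2\Delta^{-1}\|^2_{2\to2}\ge K_n$. Equality holds if and only if $\M$ is, up to scaling, the real hyperbolic space.
\end{itemize}
\end{theorem}

When $\M$ is the universal cover of a closed manifold, $\lambda_0>0$ means that the fundamental group is not amenable \cite{Br}. Thus, if the group is amenable, the boundedness of the second order Riesz transform with \emph{any} constant forces the conclusion of the Cheeger--Gromoll structure theorem \cite{CG}. In view of \eqref{boch}, Theorem \ref{T:cocompact} contains that structure theorem. It also contains Wang's theorem \cite{W} that the universal cover of a closed manifold is hyperbolic if $\Ric\ge-(n-1)$ and $\lambda_0=(n-1)^2/4$.

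We mention one consequence of Theorem \ref{T:main} in CR geometry. Here $\Ric$ and $A$ are the Ricci tensor and the torsion of the Tanaka--Webster connection, normalized as in \cite{IV}.

\begin{theorem}\label{T:CR}
Let $(\M,\theta)$ be a complete strictly pseudoconvex pseudohermitian manifold of dimension $2n+1\ge5$. Suppose that for every horizontal vector $X$
\begin{equation}\label{lich}
\Ric(X,X)+4A(X,JX)\ge\rho|X|^2.
\end{equation}
If $\rho>0$, then $\M$ is compact, $\pi_1(\M)$ is finite, and $\diam\M\le2C_0n/\sqrt\rho$. If $\rho=0$ and $\M$ is compact, then $\pi_1(\M)$ is virtually nilpotent.
\end{theorem}

Condition \eqref{lich} is the hypothesis of Greenleaf's eigenvalue estimate \cite{Gr}. The compactness theorem of \cite{BG1} covers the case $A=0$, that of \cite{BW} requires bounds for the torsion and its derivatives, and those of \cite{ABR} involve different curvature quantities.

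We end with the earlier work closest to ours. Alexopoulos \cite{A} found that second order Riesz transforms can be unbounded on Lie groups of polynomial growth, and ter Elst, Robinson and Sikora \cite{ERS} characterized the groups in that class on which they are bounded. The inequality \eqref{CZp} on manifolds is studied in \cite{GP}. Ozawa \cite{O} used a discrete analogue to control harmonic cocycles, in a way related to the proof of Theorem \ref{T:cocompact}(a). Hessian bounds on CR manifolds under conditions like \eqref{lich} are proved in \cite{CM}.

Compactness and splitting theorems under a lower bound for the spectrum of $-\gamma\Delta+\Ric$ are proved in \cite{CR}, \cite{AX}, \cite{APX}, and the number $4/(n-1)=K_n-1$ is critical there as well. By \eqref{boch} and Kato's inequality, such a bound with $\gamma<4/(n+3)$ implies \eqref{CZ} with $K=(1-\gamma)^{-1}<K_n$. Our hypothesis involves only gradient fields, and it makes sense when there is no Ricci tensor.

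The integration by parts in 1) belongs to the tradition of \cite{GS}, \cite{BV} and of the integrated $\Gamma_2$ criteria in \cite{BGL}. The use of entropy and moments in 3) goes back to Nash \cite{N}.

We do not obtain a pointwise Li--Yau inequality or volume doubling, and we have not tried to optimize $C_0$. Nor do we know whether, for a subelliptic operator, \eqref{CZ} with $\rho=0$ and arbitrary $K$ forces an amenable cocompact group to be virtually nilpotent.

\section{Background}\label{S:background}

\subsection{Assumptions}\label{SS:ass}

Throughout, $\M$ is a smooth connected manifold without boundary and $\mu$ is a measure with smooth positive density. Functions are real valued. Integrals are taken over $\M$ with respect to $\mu$ unless we indicate otherwise. We make two assumptions.

\begin{itemize}
\item[(H.1)] Locally $L=-\sum_iX_i^*X_i$, where the smooth vector fields $X_i$ satisfy H\"ormander's condition. The associated Carnot--Carath\'eodory distance, denoted by $\dist$, is complete.
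\item[(H.2)] There is a Euclidean vector bundle $H$ of rank $d\ge2$, with a bundle map $H\to T\M$, such that the section $\nabla f$ of $H$ dual to $df$ satisfies
\[
|\nabla f|^2=\Gamma(f)=\tfrac12L(f^2)-fLf.
\]
There is also a linear differential operator $\nabla^2$, from functions to symmetric endomorphisms of $H$, such that $\nabla^21=0$ and
\begin{equation}\label{hess}
\tr\nabla^2f=Lf,\qquad 2\langle\nabla^2f\,\nabla f,\nabla f\rangle=\Gamma(f,\Gamma(f)).
\end{equation}
\end{itemize}
Endomorphisms are measured in the Hilbert--Schmidt norm. Assumption (H.2) holds in the following cases:
\begin{itemize}
\item the Laplace--Beltrami operator, with the usual Hessian;
\item the sub-Laplacian of a pseudohermitian manifold, with the symmetric part of the horizontal Tanaka--Webster Hessian;
\item $L=X_1^2+\dots+X_d^2$ with divergence free vector fields, with $H=\M\times\R^d$ and $(\nabla^2f)_{ij}=\frac12(X_iX_j+X_jX_i)f$.
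\end{itemize}

\subsection{Some known results}\label{SS:known}

We use the following standard consequences of (H.1); see \cite{Str2}, \cite{BG1}. Balls are relatively compact. There are $\chi_j\in C_0^\infty(\M)$ with $0\le\chi_j\le1$, $\chi_j\to1$ and $\|\nabla\chi_j\|_\infty\to0$. Compactly supported $1$-Lipschitz functions $\psi$ belong to the form domain and satisfy $\Gamma(\psi)\le1$. The operator $L$ is essentially self-adjoint on $C_0^\infty(\M)$, and its kernel in $L^2$ contains only constants. The semigroup $P_t$ is sub-Markovian and has a smooth positive kernel.

If $\Omega_1\Subset\Omega_2$ are open sets and $\Omega_2$ is connected, Jerison's inequality \cite{J} gives
\begin{equation}\label{poinc}
\inf_{c\in\R}\int_{\Omega_1}|f-c|^2\le C\int_{\Omega_2}\Gamma(f).
\end{equation}
We also use Gromov's theorem \cite{G}: a finitely generated group of polynomial growth is virtually nilpotent.

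A Riemannian manifold with cocompact isometry group has bounded geometry. Local elliptic and parabolic estimates then give
\begin{equation}\label{local}
\|\nabla^2f\|_p\le C_p(\|\Delta f\|_p+\|f\|_p),\qquad\|\nabla P_1f\|_q\le C\|f\|_q,
\end{equation}
for $1<p<\infty$ and $1\le q\le\infty$. Finally, on a complete Riemannian manifold every harmonic function in $L^q$, $1<q<\infty$, is constant \cite{Y}.

\section{Operators below the hyperbolic threshold}\label{S:main}

In this section we prove Theorems \ref{T:main} and \ref{T:CR}. We assume CZ$(\rho,K,d)$ with $1\le K\le K_d$ and put $\eta=K_d-K$. Note that $K\le5$ and $\eta\le4$. The letter $C$ denotes absolute constants.

\subsection{An integral identity}

We first enlarge the class of functions to which \eqref{CZ} applies.

\begin{lemma}\label{L:domain}
Let $f$ be smooth, with $f,Lf\in L^2$. Then $\nabla f,\nabla^2f\in L^2$, and \eqref{CZ} holds for $f$. If moreover $f$ is bounded, then $\Gamma(f)\in L^2$.
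\end{lemma}

\begin{proof}
By essential self-adjointness, $f$ is the limit in graph norm of a sequence in $C_0^\infty(\M)$. The gradients converge in $L^2$, and by \eqref{CZ} so do the Hessians. This proves the first assertion. For the second, let $\chi=\chi_j$. An integration by parts and \eqref{hess} give
\begin{align*}
\int\chi^4\Gamma(f)^2
&=-\int f\left(\chi^4\Gamma(f)Lf+\chi^4\Gamma(f,\Gamma(f))+4\chi^3\Gamma(f)\Gamma(f,\chi)\right)\\
&\le\|f\|_\infty\|\chi^2\Gamma(f)\|_2\left(\|Lf\|_2+2\|\nabla^2f\|_2+4\|\nabla\chi\|_\infty\|\nabla f\|_2\right).
\end{align*}
We divide by $\|\chi^2\Gamma(f)\|_2$ and let $j\to\infty$.
\end{proof}

With a smooth function $F>0$ we associate the quantities
\begin{equation}\label{defs}
\begin{gathered}
g=\frac{\Gamma(F)}F,\qquad\varphi=LF+g=\frac{L(F^2)}{2F},\\
E=\nabla^2F-\frac{d+1}{d-1}\,\frac{\nabla F\otimes\nabla F}F+\frac2{d-1}\,g\Id.
\end{gathered}
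\end{equation}
Each of them is homogeneous of degree one in $F$. We will see in Section \ref{SS:equality} that the vanishing of $E$ is tied to hyperbolic geometry.

\begin{proposition}\label{P:identity}
Let $u>0$ be smooth and bounded, with $u,Lu\in L^2$, and let $F=\sqrt{u+\ve}$ with $\ve>0$. Then $g,\varphi,E\in L^2$, and
\begin{equation}\label{identity}
\int|\nabla^2F|^2=K_d\int g^2+\int|E|^2-\frac{d+5}{d-1}\int\varphi g.
\end{equation}
Consequently,
\begin{equation}\label{key}
\|E\|_2^2+\eta\|g\|_2^2+\rho\int\Gamma(F)\le5\|\varphi\|_2^2+10\|\varphi\|_2\|g\|_2.
\end{equation}
\end{proposition}

\begin{proof}
We have $g=\Gamma(u)/(4F^3)$ and $\varphi=Lu/(2F)$. Both belong to $L^2$, the first by Lemma \ref{L:domain}. The function $f=F-\sqrt\ve$ is in $L^2$, and so is $Lf=\varphi-g$. By the same lemma, $\nabla F$ and $\nabla^2F$ are in $L^2$, and \eqref{CZ} holds for $F$.

Put $q=\nabla F\otimes\nabla F/F$, so that $\tr q=|q|=g$. By \eqref{hess},
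\[
\Gamma(g,F)+gLF=2\langle\nabla^2F,q\rangle-g^2+gLF.
\]
We multiply by $\chi_j$ and integrate. The left-hand side gives $-\int g\,\Gamma(\chi_j,F)$, which tends to zero. Therefore
\begin{equation}\label{parts}
2\int\langle\nabla^2F,q\rangle=\int(g^2-gLF).
\end{equation}
Let $b=2/(d-1)$, so that $E=\nabla^2F-\big((1+b)q-bg\Id\big)$. The endomorphism in parentheses has one eigenvalue $g$ and $d-1$ eigenvalues $-bg$. The square of its norm is thus $(1+(d-1)b^2)g^2=K_dg^2$. Hence
\[
|E|^2=|\nabla^2F|^2-2(1+b)\langle\nabla^2F,q\rangle+2b\,gLF+K_dg^2.
\]
We integrate, and use \eqref{parts} and then $LF=\varphi-g$:
\begin{align*}
\int|E|^2&=\int|\nabla^2F|^2+(1+3b)\int gLF+(K_d-1-b)\int g^2\\
&=\int|\nabla^2F|^2+(1+3b)\int\varphi g+(K_d-2-4b)\int g^2.
\end{align*}
Since $K_d=1+2b$, this is \eqref{identity}. Inserting it in \eqref{CZ}, we find
\[
\int|E|^2+\eta\int g^2+\rho\int\Gamma(F)\le K\int\varphi^2+\Big(\frac{d+5}{d-1}-2K\Big)\int\varphi g.
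\]
This implies \eqref{key}.
\end{proof}

\subsection{Estimates of Li--Yau type}

For a smooth function $u>0$ we set
\[
I(u)=\int\frac{\Gamma(u)}u,\qquad
J(u)=\left(\int\frac{\Gamma(u)^2}{u^3}\right)^{1/2},\qquad
N(u)=\left(\int\frac{(Lu)^2}u\right)^{1/2}.
\]
If $\int u\le1$, then $I(u)\le J(u)$. From now until the end of Section \ref{SS:completion} we suppose that $\eta>0$.

\begin{proposition}\label{P:CY}
Let $u$ be as in Proposition \ref{P:identity}, with $\int u\le1$. Then
\[
\eta J(u)\le4\rho_-+40N(u).
\]
If $\rho>0$, then also $\eta\rho\,I(u)\le220N(u)^2$.
\end{proposition}

\begin{proof}
With $F=\sqrt{u+\ve}$, put $x=\|g\|_2$ and $y=\|\varphi\|_2$. The function $f=F-\sqrt\ve$ satisfies $0\le f\le\sqrt u$, and therefore
\[
\int\Gamma(F)=-\int fLf=\int f(g-\varphi)\le x+y.
\]
Thus \eqref{key} gives
\[
\eta x^2\le\rho_-(x+y)+5y^2+10xy.
\]
We claim that $\eta x\le\rho_-+20y$. This is clear if $x\le y$ or if $\eta x\le\rho_-$. Otherwise $y/x<1$ and $\rho_-/x<\eta\le4$, and the claim follows on dividing by $x$. If $\rho>0$, then \eqref{key} and the claim also give
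\[
\rho\int\Gamma(F)\le5y^2+10xy\le220y^2/\eta.
\]
As $\ve$ decreases to $0$, the quantities $x$, $y$ and $\int\Gamma(F)$ increase to $J(u)/4$, $N(u)/2$ and $I(u)/4$, respectively.
\end{proof}

The next lemma provides functions for which $N(u)$ is small. It makes no use of \eqref{CZ}.

\begin{lemma}\label{L:average}
Let $\nu\in C_0^\infty(\M)$ be a probability density, and let $\omega\in C^1([1,2])$ vanish at both endpoints, with $\omega\not\equiv0$. For $t>0$, the function
\[
u=\int_1^2\omega(s)^2P_{st}\nu\,ds
\]
is smooth, positive and bounded, $u,Lu\in L^2$, and $N(u)\le2t^{-1}\|\omega'\|_{L^2(1,2)}$.
\end{lemma}

\begin{proof}
Only the last assertion needs proof. Since $tLP_{st}\nu=\partial_sP_{st}\nu$, we have
\[
tLu=-2\int_1^2\omega\omega'P_{st}\nu\,ds.
\]
By the Cauchy--Schwarz inequality, $t^2(Lu)^2\le4u\int_1^2(\omega')^2P_{st}\nu\,ds$. We divide by $u$, integrate over $\M$, and use $\int P_{st}\nu\le1$.
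\end{proof}

We fix $\nu$ and consider the two averages
\[
u_t=2\int_1^2\sin^2(\pi s)P_{st}\nu\,ds,\qquad
v_t=2\int_1^2s\sin^2(\pi s)P_{st}\nu\,ds.
\]
They satisfy $u_t\le v_t\le2u_t$ and $\partial_tu_t=Lv_t$, and $u_t\to\nu$ in $L^2$ as $t\to0$. Applying Lemma \ref{L:average} and Proposition \ref{P:CY} to $u_t$ and to $v_t/2$, we obtain the following.

\begin{corollary}\label{C:LY}
For every $t>0$,
\begin{equation}\label{LY}
I(u_t)\le J(u_t)\le\frac{4\rho_-}\eta+\frac C{\eta t},\qquad
I(v_t)\le\frac C\eta\Big(\rho_-+\frac1t\Big).
\end{equation}
If $\rho>0$, then in addition
\begin{equation}\label{LYplus}
I(u_t)+I(v_t)\le\frac C{\eta\rho t^2}.
\end{equation}
\end{corollary}

In particular, part (i) of Theorem \ref{T:main} holds.

\subsection{Moment and entropy estimates}

\begin{lemma}\label{L:moment}
One has $P_t1=1$. Moreover, for $x\in\M$ and $t>0$,
\[
\int\dist(x,\cdot)\,u_t\le\int\dist(x,\cdot)\,\nu+\delta(t),\qquad
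\delta(t)=C\Big(\frac{t+\rho_-t^2}\eta\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $\psi_R=(R-\dist(x,\cdot))_+$. Then
\[
\left|\frac d{dt}\int\psi_Ru_t\right|=\left|\int\Gamma(\psi_R,v_t)\right|\le\int|\nabla v_t|\le\sqrt{2I(v_t)}.
\]
By \eqref{LY}, it follows that
\[
\int\psi_Ru_t\ge\int\psi_R\nu-\delta(t).
\]
Dividing by $R$ and letting $R\to\infty$, we get $\int u_t\ge1$. Since $\int P_s\nu\le1$, we must have $\int P_s\nu=1$ for all $s$. As $\nu$ is arbitrary, $P_s1=1$. We now subtract the last displayed inequality from the identity $R\int u_t=R\int\nu$, and again let $R\to\infty$.
\end{proof}

We do not know in advance that $u_t$ has finite entropy, so we use a regularized version. For $\ve>0$ let
\[
\Psi_\ve(a)=(a+\ve)\log(1+a/\ve)-a,\qquad S_\ve(t)=\int\Psi_\ve(u_t).
\]
We have $\Psi_\ve(0)=\Psi_\ve'(0)=0$ and $\Psi_\ve''(a)=1/(a+\ve)$ for $a\ge0$. Also
\[
a\log(1+a/\ve)-a\le\Psi_\ve(a)\le a\log(1+a/\ve).
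\]

\begin{lemma}\label{L:entropy}
For all $t,\ve>0$,
\begin{equation}\label{ent}
|S_\ve'(t)|\le\sqrt{2I(u_t)I(v_t)},\qquad
0\le S_\ve(t)\le\log\big(1+\|u_t\|_2^2/\ve\big).
\end{equation}
There is a number $c_\nu$, independent of $\ve$, such that
\begin{equation}\label{start}
S_\ve(1)\ge\tfrac12\log(1/\ve)-c_\nu.
\end{equation}
\end{lemma}

\begin{proof}
Since $\Psi_\ve''$ is bounded, we may differentiate under the integral sign:
\[
S_\ve'(t)=\int\Psi_\ve'(u_t)Lv_t=-\int\frac{\Gamma(u_t,v_t)}{u_t+\ve}.
\]
The first bound follows from the Cauchy--Schwarz inequality and $1/u_t\le2/v_t$. The second is Jensen's inequality for the probability measure $u_t\,d\mu$. For \eqref{start}, choose $a>0$ such that $\int_{\{u_1\ge a\}}u_1\ge\frac12$. Then $S_\ve(1)\ge\frac12\log(1+a/\ve)-1$.
\end{proof}

\subsection{The completion of the proof of Theorem \ref{T:main}}\label{SS:completion}

\subsubsection{The bottom of the spectrum}

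We test the definition of $\lambda_0$ with $\sqrt{u_t+\ve}-\sqrt\ve$ and let $\ve\to0$. Since $\int u_t=1$, this gives
\begin{equation}\label{lambda}
\lambda_0\le\tfrac14I(u_t).
\end{equation}
Letting $t\to\infty$ in \eqref{LY}, we obtain (ii).

\subsubsection{The case $\rho\ge0$}

By \eqref{LY} and \eqref{ent}, $|S_\ve'(t)|\le D_1/t$ with $D_1=C/\eta$. Hence, for $t\ge1$,
\[
\log\big(1+\|u_t\|_2^2/\ve\big)\ge\tfrac12\log(1/\ve)-c_\nu-D_1\log t.
\]
We choose $\ve$ so that the right-hand side equals $\log2$. Then $\|u_t\|_2^2\ge\ve$, and so
\begin{equation}\label{lower}
\|P_t\nu\|_2^2\ge\|u_t\|_2^2\ge c\,t^{-2D_1},\qquad t\ge1,
\end{equation}
with $c>0$ independent of $t$. Given $x$, the function $\nu$ is bounded by a multiple of $p(x,\cdot,1)$. Thus $\|P_t\nu\|_2^2$ is bounded by a multiple of $p(x,x,2t+2)\le p(x,x,t)$. This proves the first assertion of (iii).

Let now $G$ be a group as in (iii). We use the discretization argument of \cite{CS}. In this paragraph the constants $C_1,C_2,\dots$ may depend on $\M$ and $G$. Choose a relatively compact connected open set $\Omega$ whose translates cover $\M$. The finite set
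\[
\Sigma=\{\sigma\in G:\sigma\Omega\cap\Omega\ne\varnothing\}
\]
generates $G$. Let $B_r$ be the ball of radius $r\in\mathbb N$ for the corresponding word metric. For a function $f$ on $\M$, let $\tilde f(\gamma)$ be its mean over $\gamma\Omega$. The translates of any compact set have bounded overlap. Therefore $\|\tilde f\|_1\le C_1\|f\|_1$, and \eqref{poinc} gives
\[
\|f\|_2^2\le C_1\|\tilde f\|_2^2+C_1\int\Gamma(f),\qquad
\sum_{\gamma\in G,\ \sigma\in\Sigma}|\tilde f(\gamma\sigma)-\tilde f(\gamma)|^2\le C_1\int\Gamma(f).
\]
Put $\tilde f_r(\gamma)=|B_r|^{-1}\sum_{\beta\in B_r}\tilde f(\gamma\beta)$. Then
\[
\|\tilde f-\tilde f_r\|_2^2\le C_1r^2\int\Gamma(f),\qquad
\|\tilde f_r\|_2^2\le\|\tilde f\|_1^2/|B_r|.
\]
Altogether,
\[
\|f\|_2^2\le C_2r^2\int\Gamma(f)+\frac{C_2}{|B_r|}\|f\|_1^2.
\]
For $f=P_t\nu$ one has $\frac d{dt}\|f\|_2^2=-2\int\Gamma(f)$. Integrating the resulting differential inequality, we find
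\[
\|P_t\nu\|_2^2\le\|\nu\|_2^2\,e^{-2t/(C_2r^2)}+\frac{C_2}{|B_r|}.
\]
We take $t=r^3$ and compare with \eqref{lower}. For large $r$ this yields $|B_r|\le C_3r^{6D_1}$. Gromov's theorem completes the proof of (iii).

\subsubsection{The case $\rho>0$}

Now \eqref{LYplus} and \eqref{ent} give
\begin{equation}\label{cauchy}
|S_\ve(t)-S_\ve(T)|\le\frac C{\eta\rho t},\qquad0<t<T.
\end{equation}
Suppose that $\mu(\M)=\infty$. Then $u_T\to0$ in $L^2$ as $T\to\infty$, so $S_\ve(T)\to0$. By \eqref{cauchy}, $S_\ve(1)$ is bounded independently of $\ve$, which contradicts \eqref{start}.

We may therefore normalize $\mu(\M)=1$. Then $u_T\to1$ in $L^2$, and $S_\ve(T)\to\Psi_\ve(1)$. Since $\int u_t=1$,
\[
S_\ve(t)-\Psi_\ve(1)=\int(u_t+\ve)\log(u_t+\ve)-(1+\ve)\log(1+\ve).
\]
Letting $\ve\to0$, we deduce from \eqref{cauchy} that $\int u_t\log u_t\le C/(\eta\rho t)$. By Pinsker's inequality there is an absolute constant $C'$ such that, for $t=C'/(\eta\rho)$ and every choice of $\nu$,
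\[
\|u_t-1\|_1\le\tfrac14.
\]
Given $x$, we take $\nu$ supported in $B(x,\delta(t))$. By Lemma \ref{L:moment}, the ball $B(x,10\delta(t))$ carries at least $\frac45$ of the mass of $u_t$. Its measure is thus at least $\frac45-\frac14>\frac12$. Any two such balls must meet, and hence
\[
\diam\M\le20\,\delta(t)\le\frac C{\eta\sqrt\rho}.
\]
Since balls are relatively compact, $\M$ is compact. This proves (iv). \qed

\subsection{CR manifolds}

\begin{proof}[Proof of Theorem \ref{T:CR}]
Let $\xi$ be the Reeb field and $\nabla df$ the horizontal Tanaka--Webster Hessian. Its symmetric part is $\nabla^2f$, and
\[
|\nabla df|^2=|\nabla^2f|^2+2n(\xi f)^2.
\]
For $f\in C_0^\infty(\M)$ put
\[
a=\int A(J\nabla f,\nabla f),\qquad b=\int\nabla df(\xi,J\nabla f),\qquad c=2n\int(\xi f)^2.
\]
We use the three relations on which Greenleaf's estimate rests, in the real form given in \cite{IV}:
\begin{gather*}
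\int|\nabla df|^2=\int(Lf)^2-\int\Ric(\nabla f,\nabla f)-2a-4b,\\
b=-a-c,\qquad b\ge a-\frac1{2n}\int(Lf)^2.
\end{gather*}
The first is the integrated Bochner formula. The last expresses the non-negativity of the CR Paneitz operator for $n\ge2$, due to Graham and Lee \cite{GL}. All three come from pointwise divergence identities, so they hold for compactly supported functions on any $\M$. Combining them, we get
\begin{align*}
\int|\nabla^2f|^2&=\int(Lf)^2-\int\Ric(\nabla f,\nabla f)-a-3b\\
&\le\Big(1+\frac3{2n}\Big)\int(Lf)^2-\int\Ric(\nabla f,\nabla f)-4a.
\end{align*}
Thus \eqref{lich} implies CZ$(\rho,1+\frac3{2n},2n)$, for which
\[
\eta=\frac4{2n-1}-\frac3{2n}>\frac1{2n}.
\]
The same holds on the universal cover, because \eqref{lich} is a pointwise condition. We apply Theorem \ref{T:main} to the universal cover and to its group of deck transformations.
\end{proof}

\section{Manifolds with a cocompact group of isometries}\label{S:cocompact}

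In this section $\M$ is as in Theorem \ref{T:cocompact} and $L=\Delta$. Constants may now depend on $\M$ and $p$.

\subsection{Boundedness of the second order Riesz transform}

We call a function \emph{affine} if its Hessian vanishes.

\begin{lemma}\label{L:affine}
If every affine function on $\M$ is constant, then for $1<p<\infty$
\[
\|\nabla f\|_p\le C\|\nabla^2f\|_p,\qquad f\in C_0^\infty(\M).
\]
\end{lemma}

\begin{proof}
Fix $o\in\M$. An affine function on $B(o,R)$ is determined by its value and its differential at $o$. The dimension of the space of these functions is therefore finite and non-increasing in $R$, so it is eventually constant. Hence, for large $R$, every affine function on $B(o,R)$ extends to $\M$, and is constant.

Let $\Omega\supset B(o,R)$ be a smooth bounded connected domain. Then
\[
\int_\Omega|\nabla f|^p\le C\int_\Omega|\nabla^2f|^p.
\]
Otherwise Rellich's theorem would produce a non-constant affine function on $\Omega$. If $R$ is large, cocompactness allows us to cover $\M$ with bounded overlap by isometric images of $\Omega$. We sum over this covering.
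\end{proof}

\begin{proof}[Proof of Theorem \ref{T:cocompact}(a)]
If $\lambda_0>0$, then by interpolation the norm of $P_t$ on $L^p$ decays exponentially. So $\|f\|_p\le C\|\Delta f\|_p$, and \eqref{CZp} follows from \eqref{local}.

If $\M=\R^k\times N$ with $N$ compact, write $f=f_0+f_1$, where $f_0$ is the mean of $f$ over $N$. This decomposition commutes with $\Delta$ and is bounded in $L^p$. The Euclidean inequality applies to $f_0$. The semigroup decays exponentially on functions with zero mean over $N$, so the preceding argument applies to $f_1$.

Conversely, assume \eqref{CZp}. A non-constant affine function splits off a Euclidean line. Hence $\M=\R^k\times N$, where every affine function on $N$ is constant. Isometries of $\M$ preserve the space of affine functions, and thus the splitting. It follows that $N$ has a cocompact isometry group. Applying \eqref{CZp} to $\psi(x/R)f(y)$ with $\psi\in C_0^\infty(\R^k)$, and letting $R\to\infty$, we see that \eqref{CZp} holds on $N$. Since $\lambda_0(\M)=\lambda_0(N)$, it remains to show that $\lambda_0(N)>0$ when $N$ is not compact.

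We work on $N$. Lemma \ref{L:affine} and \eqref{CZp} give $\|\nabla f\|_p\le C\|\Delta f\|_p$. The norm of $\nabla P_t$ on $L^2$ is at most $t^{-1/2}$. By \eqref{local}, its norms on $L^1$ and $L^\infty$ are bounded for $t\ge1$. By interpolation, its norm $\epsilon(t)$ on $L^{p'}$ tends to $0$ as $t\to\infty$. By duality, for large $t$ and all $f\in C_0^\infty(N)$,
\[
\|P_t\Delta f\|_p\le\epsilon(t)\|\nabla f\|_p\le\tfrac12\|\Delta f\|_p.
\]
Since $N$ has infinite volume, it carries no non-zero harmonic function in $L^{p'}$. The functions $\Delta f$ are therefore dense in $L^p$. Thus $P_t$ has norm at most $\frac12$ on $L^p$, and by duality and interpolation also on $L^2$. Hence $\lambda_0(N)>0$.
\end{proof}

\subsection{The case of equality}\label{SS:equality}

\begin{proof}[Proof of Theorem \ref{T:cocompact}(b)]
The norm on hyperbolic space was computed in the introduction. We therefore assume that $\lambda_0>0$ and that CZ$(0,K_n,n)$ holds, and we prove that $\M$ is hyperbolic.

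Let $F=\sqrt{u_t}$ with $t\ge1$, and define $g,\varphi,E$ by \eqref{defs}. The Ricci curvature is bounded below, so by \eqref{boch} CZ$(\rho,1,n)$ also holds for some $\rho$. Corollary \ref{C:LY}, Lemmas \ref{L:average} and \ref{L:moment}, and \eqref{lambda} then give
\[
\|g\|_2\le C,\qquad\|\varphi\|_2\le C/t,\qquad\int F^2=1,\qquad\int\Gamma(F)\ge\lambda_0.
\]
Next we apply \eqref{key} with $K=K_n$ and $\rho=0$, and let $\ve\to0$. By Fatou's lemma, $\|E\|_2^2\le C/t$. Thus the function
\[
W=F^2+g^2+t\,(|E|^2+\varphi^2)
\]
has integral bounded independently of $t$.

Let $\{x_j\}$ be a maximal $1$-separated subset of $\M$. By bounded geometry, if $\alpha$ is large, then $\sum_je^{-\alpha\dist(x_j,\cdot)}$ is a bounded function. Hence
\[
\sum_j\int e^{-\alpha\dist(x_j,\cdot)}W\le C\le C'\sum_j\int_{B(x_j,1)}\Gamma(F).
\]
For some $j$, depending on $t$, we therefore have
\[
\int e^{-\alpha\dist(x_j,\cdot)}W\le C'\int_{B(x_j,1)}\Gamma(F).
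\]
We move $x_j$ into a fixed compact set by an isometry. We also multiply $F$ by a constant, so that the integral on the right equals $1$. Both sides are homogeneous of degree two, so the inequality is preserved. Call the resulting function $F_t$.

Recall that $\Gamma(F)=gF$ and $|\nabla^2F|\le|E|+\sqrt{K_n}\,g$. The functions $F_t$ are thus bounded in $W^{2,2}_{\rm loc}$, and the corresponding $E$ and $\varphi$ tend to $0$ in $L^2_{\rm loc}$ as $t\to\infty$. Along a subsequence, $F_t$ converges weakly in $W^{2,2}_{\rm loc}$ and strongly in $W^{1,2}_{\rm loc}$ to a function $F_\infty\ge0$. By our normalization, $F_\infty$ is not constant.

Since $\Delta(F^2)=2F\varphi$, the function $F_\infty^2$ is harmonic. So $F_\infty$ is smooth and positive. The expression
\[
FE=F\nabla^2F-\frac{n+1}{n-1}\nabla F\otimes\nabla F+\frac2{n-1}\Gamma(F)\Id
\]
passes to the limit in the sense of distributions, and hence it vanishes for $F_\infty$. In terms of $w=\log F_\infty$ this reads
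\[
\nabla^2w=-\frac2{n-1}\left(|\nabla w|^2\Id-\nabla w\otimes\nabla w\right).
\]
In particular $\nabla^2w\,\nabla w=0$, so $|\nabla w|$ is a positive constant. The function $r=-w/|\nabla w|$ satisfies
\[
|\nabla r|=1,\qquad\nabla^2r=c\,(\Id-\nabla r\otimes\nabla r),\qquad c=\frac{2|\nabla w|}{n-1}>0.
\]
The flow of $\nabla r$ identifies $\M$ with $\R\times\Sigma$, carrying the metric $dr^2+e^{2cr}h$, where $(\Sigma,h)$ is complete.

A plane tangent to $\{r\}\times\Sigma$ has sectional curvature $e^{-2cr}\sec_h-c^2$. This stays bounded as $r\to-\infty$, so $h$ is flat. If $\Sigma$ were not simply connected, $\M$ would contain arbitrarily short non-contractible loops, which bounded geometry excludes. Hence $\Sigma=\R^{n-1}$, and $\M$ is the hyperbolic space of curvature $-c^2$.
\end{proof}

\end{document}
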